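# Multicalibration at the Optimal Rate in Every $L_p$ Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forecaster is multicalibrated if its forecasts are nearly unbiased on every group in a given collection, conditional on the forecast value. The conditional biases are usually aggregated in an $L_p$ norm. For scalar outcomes the optimal rates are known when $p\le2$, both online and for i.i.d. samples. For every $p>2$, the known upper and lower bounds differ polynomially.

We determine the optimal rates for all $p\in[1,\infty]$ and every fixed outcome dimension $d$. Up to logarithmic factors, the optimal error after $T$ online rounds is $T^{-1/\max(p,\,d+2)}$. The number of i.i.d. samples needed for error $\alpha$ is $\alpha^{-\kappa}$, where $\kappa=\max(d+2,\ d+3-\frac{d+2}{p})$. For swap multicalibration with at least polynomially many groups, the sample complexity bounds match up to constants. Our algorithm adapts the zooming technique from bandits with similarity information: it covers the forecast space by balls and refines the cover where forecasts are frequent.

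## 1. Introduction

A forecaster is *calibrated* if the outcomes average to about $v$ over the occasions on which it forecasts $v$. *Multicalibration* (Hébert-Johnson et al., 2018) asks for the same property within each of many overlapping groups. It is a standard tool in algorithmic fairness and in prediction for downstream decisions.

Each forecast value has its own conditional bias, and these biases must be combined into one number. The $L_1$ norm gives the expected calibration error. The $L_\infty$ norm gives the maximum calibration error, which protects the recipient of every forecast. As $p$ grows, the $L_p$ norm becomes more sensitive to values that are issued rarely, and these are the hardest to calibrate. We ask for the optimal rate as a function of $p$.

**Our model: multicalibration in $L_p$.** Contexts $x$ lie in a set $X$. Outcomes $y$ and forecasts $v$ lie in $[0,1]^d$, and $\|\cdot\|$ is the sup norm. We are given a collection $G$ of at most $K$ *groups* $g:X\to[0,1]$.

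Consider a joint distribution of context, forecast and outcome, with finitely many forecast values. Let $\pi(v)$ be the probability of value $v$. For $\pi(v)>0$, define
$$
b(v,g)=\mathbb E\big[\mathbf 1_{\{\text{forecast}=v\}}\,g(x)(y-v)\big],\qquad
\mathrm{err}(v,g)=\frac{\|b(v,g)\|}{\pi(v)},\qquad
\mathrm{err}(v)=\max_{g\in G}\mathrm{err}(v,g).
$$
The *multicalibration error* and the *swap multicalibration error* are
$$
\mathrm{MC}_p=\max_{g\in G}\Big(\sum_v\pi(v)\,\mathrm{err}(v,g)^p\Big)^{1/p},\qquad
\mathrm{SMC}_p=\Big(\sum_v\pi(v)\,\mathrm{err}(v)^p\Big)^{1/p},
$$
with a maximum over $v$ when $p=\infty$. Both are non-decreasing in $p$, and $\mathrm{MC}_p\le\mathrm{SMC}_p\le1$.

In the *online problem*, each round $t=1,\dots,T$ has three steps:

1. The adversary, who knows the past, reveals $x_t$ and privately picks an outcome distribution $F_t$.
2. The forecaster draws $v_t$ using fresh randomness.
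3. The outcome $y_t\sim F_t$ is revealed.

Errors are evaluated on the empirical distribution of the triples $(x_t,v_t,y_t)$.

In the *batch problem*, a learner receives $n$ i.i.d. pairs $(x,y)$ and outputs a randomized predictor with finitely many values. Errors are evaluated on the population. The *sample complexity* is the least $n$ that gives error at most $\alpha$ with probability $9/10$, in the worst case over $G$ and the distribution.

**Prior work: uniform grids.** Let $d=1$. For $p\ge2$, Hu et al. (2025) forecast on a uniform grid tuned to $p$ and obtain $T\cdot\mathrm{SMC}_p^p=\tilde O(T^{1/(p+1)})$. Equivalently, $\mathrm{SMC}_p=\tilde O(T^{-1/(p+1)})$. Collina et al. (2026a) prove the online lower bound $\mathrm{MC}_1=\tilde\Omega(T^{-1/3})$.

Collina et al. (2026b) show that the batch sample complexity is $\tilde\Theta(\alpha^{-3})$ for $1\le p\le2$. (They state their bounds in terms of $\varepsilon=\alpha^p$.) For $p>2$, online-to-batch conversion gives $\tilde O(\alpha^{-(p+1)})$, while the lower bound stays at $\tilde\Omega(\alpha^{-3})$. These results leave both problems open for every $p>2$.

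**Our contributions.** We close both gaps, in every fixed dimension. Define
$$
\kappa=\max\Big(d+2,\ d+3-\frac{d+2}{p}\Big).\tag{1}
$$
Up to logarithmic factors, the optimal online error is $T^{-1/\max(p,d+2)}$ and the sample complexity is $\alpha^{-\kappa}$. The upper bounds hold for $\mathrm{SMC}_p$. The lower bounds hold already for $\mathrm{MC}_p$ with polylogarithmically many groups. For $d=1$ the comparison is as follows.

| | online, prior upper bound | online, optimal | samples, prior upper bound | samples, optimal |
|---|---|---|---|---|
| $2<p\le3$ | $T^{-1/(p+1)}$ | $T^{-1/3}$ | $\alpha^{-(p+1)}$ | $\alpha^{-3}$ |
| $3<p<\infty$ | $T^{-1/(p+1)}$ | $T^{-1/p}$ | $\alpha^{-(p+1)}$ | $\alpha^{-(4-3/p)}$ |

One online algorithm attains all these rates at once. For $p\ge3$, it reduces the cumulative error $T\cdot\mathrm{SMC}_p^p$ from polynomial to polylogarithmic in $T$. For $p>3$, the batch problem is polynomially easier than the online problem. At $p=\infty$ the online error cannot vanish, whereas $\tilde\Theta(\alpha^{-4})$ samples are necessary and sufficient.

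When $K\ge\alpha^{-c}$ for a constant $c>0$, the sample complexity of $\mathrm{SMC}_p$ is $\Theta(\alpha^{-\kappa}\log K)$, with no logarithmic gap.

**Discussion.** Our starting point is the adaptive partition of Slivkins (2014). In his meta-algorithm, each ball in a metric space runs its own copy of a black-box learner. A ball of radius $r$ is *full* once that learner has had time to reach accuracy $r$, and only full balls are refined. The partition thus becomes fine in popular regions, and a packing argument bounds its size. We apply this scheme to the space of forecasts.

A new difficulty is that a value issued only once can add a constant to $T\cdot\mathrm{SMC}_p^p$, however small its ball is. If each new small ball brought a new forecast value, many barely used values could coexist. We therefore shrink a full ball around its own center, and start every new center at radius $1$, as in the original zooming algorithm of Kleinberg et al. (2008). Rarely used values then have large balls, so there are few of them.

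**Map of the paper.** Sections 2 and 3 cover related work and preliminaries. Section 4 presents the online algorithm, and Section 5 turns it into a batch learner. Section 6 proves the lower bounds. Section 7 gives further applications.

## 2. Related work

Adversarial calibration goes back to Foster and Vohra (1998). Without groups, the $L_1$ rate $T^{-1/3}$ can be beaten (Dagan et al., 2025; Dai and Fishelson, 2026). We do not address that problem.

Online multicalibration was developed by Gupta et al. (2022). The swap version is due to Gopalan et al. (2023), and was studied online by Garg et al. (2024), Hu et al. (2025), and Farina and Perdomo (2026). We take three devices from this literature: one learner per forecast value, weights on the values, and a minimax choice of the forecast. The online-to-batch step follows Gupta et al. (2022) and Collina et al. (2026b).

**Non-uniform grids.** The closest algorithms are those of Huang et al. (2026a,b), who refine the forecast space adaptively to obtain instance-dependent $L_1$ bounds. Liu et al. (2026) use non-uniform partitions to adapt to non-stationarity. Hu et al. (2026) use bins at many scales for swap regret with convex losses. In this paper, adaptivity improves the worst-case $L_p$ rate.

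**Lower bounds.** Our construction builds on Collina et al. (2026a,b). From them we borrow the grid of perturbed means, and the use of dyadic blocks with nearly orthogonal sign patterns as groups. Huang et al. (2026b) report a forthcoming extension of the online $L_1$ lower bound to dimension $d$, so we do not claim that exponent as new. We add a rare region beside a heavy atom, which produces the second term in (1). We also account for each scale separately, which avoids logarithmic losses.

## 3. Preliminaries

Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$, unless a subscript indicates otherwise. Radii $r$ range over $\{1,\frac12,\frac14,\dots\}$. The standard basis of $\mathbb R^d$ is $\mathbf e_1,\dots,\mathbf e_d$.

**Metric spaces.** Balls are closed. The *packing number* $N_r$ is the largest size of a set whose pairwise distances exceed $r$. For $[0,1]^d$, splitting into cubes of side $r$ gives $N_r\le r^{-d}$.

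**Auditors.** An *auditor* with horizon $m$ is a deterministic online algorithm. In step $i$ it sees $x_i$, outputs $h_i\in\mathbb R^d$ with $\|h_i\|_1\le1$, and then sees $z_i\in[-1,1]^d$. It is a *$\Lambda$-auditor* if, for every input and every $s\le m$,
$$
\max_{g\in G}\Big\|\sum_{i\le s}g(x_i)z_i\Big\|\le\sum_{i\le s}\langle h_i,z_i\rangle+\sqrt{\Lambda m}.\tag{2}
$$
Exponential weights with $M$ experts, rate $\lambda$ and payoffs in $[-1,1]$ has regret at most $(\ln M)/\lambda+\lambda s/2$ after $s$ steps (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2). With the experts $\pm g(\cdot)\mathbf e_j$, this gives a $\Lambda$-auditor for every $\Lambda\ge2\ln(2dK)$.

**Martingales.** Ville's inequality states that a nonnegative supermartingale with initial value $\Phi_0$ ever reaches level $a$ with probability at most $\Phi_0/a$.

We also use the following standard bound. Let $\xi_t$ and $I_t\in\{0,1\}$ be adapted to a filtration, with $|\xi_t|\le I_t$. Write $\mathbb E_t$ for expectation given the past. For any $\lambda\in(0,1]$, with probability at least $1-e^{-\Lambda}$,
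$$
\sum_{t\le n}(\xi_t-\mathbb E_t\xi_t)\le\lambda\sum_{t\le n}\mathbb E_tI_t+\Lambda/\lambda.\tag{3}
$$
Indeed, $e^u\le1+u+u^2$ for $u\le1$, so $\mathbb E_te^{\lambda\xi_t}\le\exp(\lambda\mathbb E_t\xi_t+\lambda^2\mathbb E_tI_t)$. Ville's inequality then gives (3).

## 4. The concentric zooming algorithm

We treat the online problem in a more general form. Forecasts lie in a compact metric space $(V,\mathcal D)$ of diameter at most $1$. A known *residual* $R(v,y)\in[-1,1]^d$ replaces $y-v$ in the definition of $b(v,g)$. The adversary picks $F_t$ from a known convex family $\mathcal F$. We assume that each $F\in\mathcal F$ has a *correct forecast* $\Gamma(F)\in V$ such that
$$
\big\|\mathbb E_{y\sim F}R(v,y)\big\|\le\mathcal D(v,\Gamma(F))\qquad\text{for all }v\in V.\tag{4}
$$
In the model of Section 1, $\mathcal F$ contains all distributions and $\Gamma(F)$ is the mean.

### 4.1 Provable guarantees

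**Theorem 4.1.** *Assume (4). Let $\Lambda\ge\ln(3T/\delta)$ be an integer such that $\Lambda$-auditors are available. With probability at least $1-\delta$, concentric zooming satisfies, for all $p\in[1,\infty)$ simultaneously,*
$$
\mathrm{SMC}_p^p\le56^p\inf_{r_0>0}\Big(r_0^p+\frac{2\Lambda}{T}\sum_{r>r_0}N_r\,r^{p-2}\Big).\tag{5}
$$

**Corollary 4.2.** *In the model of Section 1, with $T\ge2$, one can take $\Lambda=O(\log(KT/\delta))$. With probability at least $1-\delta$,*
$$
\mathrm{SMC}_p=O_p\big((\Lambda/T)^{1/\max(p,d+2)}\big)\qquad\text{for all }p\ne d+2.
$$
*For $p=d+2$, the same bound holds with $\Lambda\log T$ in place of $\Lambda$.*

*Proof.* The claim is trivial if $\Lambda\ge T$ or $p=\infty$. Otherwise, each summand in (5) is at most $r^{p-d-2}$. For $p>d+2$ the series converges, and we let $r_0\to0$. For $p\le d+2$, take $r_0=(\Lambda/T)^{1/(d+2)}$. The sum is then $O_p(r_0^{p-d-2})$ if $p<d+2$, and $O(\log T)$ if $p=d+2$. ∎

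### 4.2 Description of the algorithm

The algorithm keeps a finite set of *active balls*. A ball $B$ has a center $v_B$, a radius $r_B$, and a weight $W_B$ that starts at $1$. It also has its own auditor, with horizon $\Lambda/r_B^2$. Initially one ball of radius $1$ is active, with an arbitrary center.

In round $t$, let $h_B$ be the vector that the auditor of $B$ would output on context $x_t$. The algorithm applies three rules.

- **Selection rule.** Find a distribution $P$ on the active balls such that
$$
\sum_BP(B)\,W_B\,r_B\Big(\big\langle h_B,\mathbb E_{y\sim F}R(v_B,y)\big\rangle-r_B\Big)\le0\qquad\text{for all }F\in\mathcal F.\tag{6}
$$
Ties are broken by a fixed rule. Draw $B\sim P$ and forecast $v_t=v_B$.

- **Update rule.** Give $(x_t,R(v_t,y_t))$ to the auditor of $B$. Let $Z_t=\langle h_B,R(v_t,y_t)\rangle$, and multiply $W_B$ by $1+\frac{r_B}{4}(Z_t-r_B)$. Other balls are unchanged.

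- **Activation rule.** If $B$ has now been selected $\Lambda/r_B^2$ times, it is *full*. In that case, retire it and activate a new ball with the same center and half the radius. If some point of $V$ is then uncovered, activate a ball of radius $1$ centered at one such point.

**Running time.** In the model of Section 1, condition (6) reads
$$
\sum_{j=1}^d\max\Big(0,\sum_BP(B)W_Br_Bh_{B,j}\Big)\le\sum_BP(B)W_Br_B\big(\langle h_B,v_B\rangle+r_B\big).
$$
So a round takes one linear program and one auditor query per active ball. There are at most $T+1$ active balls.

### 4.3 Analysis of the algorithm: proof of Theorem 4.1

Once a point $v$ becomes a center, it is the center of exactly one active ball at all later times. Let $r(v)$ be the radius of this ball after round $T$, and let $n(v)$ be the number of rounds with forecast $v$.

**Claim 4.3.** *The algorithm has the following properties.*

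- *(covering) In every round, the active balls cover $V$.*
- *(separation) Distinct centers $u,v$ satisfy $\mathcal D(u,v)>\min(r(u),r(v))$.*
- *(feasibility) A distribution satisfying (6) always exists.*

*Proof.* Covering follows from the activation rule, since a ball of radius $1$ contains $V$.

For separation, suppose $u$ became a center before $v$. When $v$ was added, it lay outside the active ball around $u$. That ball had radius at least $r(u)$.

For feasibility, associate with each $F\in\mathcal F$ the vector of coefficients of $P$ in (6). These vectors form a convex set. Some active ball $B$ contains $\Gamma(F)$, and its coefficient is non-positive by (4) and $\|h_B\|_1\le1$. Hence the convex set is disjoint from the open positive orthant. A separating hyperplane has a nonzero, nonnegative normal whose inner product with the set is non-positive. Normalizing this vector gives $P$. ∎

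Call a run *clean* if no weight ever exceeds $e^\Lambda$.

**Claim 4.4.** *A run is clean with probability at least $1-\delta$.*

*Proof.* At most $2T+1$ balls are ever activated. Let $\Phi_t$ be the total weight of the balls activated by the end of round $t$, including retired ones, plus $2T+1$ minus their number. Weights stay positive, and activations do not change $\Phi_t$. Given the past, $x_t$ and $F_t$, the expected increment is one quarter of the left side of (6) at $F=F_t$. So $\Phi_t$ is a nonnegative supermartingale with $\Phi_0=2T+1\le3T$. Apply Ville's inequality. ∎

The next lemma shows that the radius of a center controls both its frequency and its bias.

**Lemma 4.5.** *In a clean run, every center $v$ satisfies:*

*(a) $n(v)\le\frac43\Lambda/r(v)^2$, and $n(v)\ge\frac14\Lambda/r(v)^2$ if $r(v)<1$;*

*(b) $\big\|\sum_{t:v_t=v}g(x_t)R(v,y_t)\big\|\le14\Lambda/r(v)$ for every $g\in G$;*

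*(c) $\mathrm{err}(v)\le56\,r(v)$ if $n(v)>0$.*

*Proof.* The balls centered at $v$ have radii $1,\frac12,\dots,r(v)$, and all but the last are full. This gives (a).

For (b), fix one of these balls, with radius $r$. Let $S$ be the set of rounds in which it was selected, so $|S|\le\Lambda/r^2$. For $t\in S$, the number $u_t=\frac r4(Z_t-r)$ satisfies $|u_t|\le r/2\le1/2$. Hence $\ln(1+u_t)\ge u_t-u_t^2\ge u_t-r^2/4$. Since the run is clean,
$$
\Lambda\ge\sum_{t\in S}\ln(1+u_t)\ge\frac r4\sum_{t\in S}Z_t-\frac{r^2|S|}{2}.
$$
Thus $\sum_{t\in S}Z_t\le4\Lambda/r+2r|S|\le6\Lambda/r$. By (2) with $m=\Lambda/r^2$,
$$
\Big\|\sum_{t\in S}g(x_t)R(v,y_t)\Big\|\le7\Lambda/r.
$$
Summing over $r\ge r(v)$ gives (b).

Part (c) is trivial if $r(v)=1$. Otherwise, divide (b) by the lower bound in (a). ∎

To prove Theorem 4.1, consider a clean run. By (c),
$$
\mathrm{SMC}_p^p\le56^p\sum_v\frac{n(v)}T\,r(v)^p.
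$$
Centers with $r(v)\le r_0$ contribute at most $r_0^p$ to the sum. For each $r>r_0$, separation allows at most $N_r$ centers of radius $r$. By (a), each contributes at most $2\Lambda r^{p-2}/T$. This proves (5). ∎

## 5. Improved bounds for i.i.d. samples

We return to the model of Section 1. A batch learner can withdraw forecast values after seeing all the data, which helps when $p\ge d+2$.

**Theorem 5.1.** *Let $p\in[1,\infty]$ and $\alpha,\delta\in(0,\frac12)$. There is a learner that uses $O\big(\alpha^{-\kappa}\log\frac{K}{\alpha\delta}\big)$ samples and achieves $\mathrm{SMC}_p\le\alpha$ with probability at least $1-\delta$.*

### 5.1 Description of the learner

Run concentric zooming on the $n$ samples, with $\Lambda=\lceil2\ln(20dKn/\delta)\rceil$. Then take three steps.

1. **Average.** Let $f_t$ map each context $x$ to the distribution of forecasts that round $t$ would have used on $x$. Form the uniform mixture of $f_1,\dots,f_n$.

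2. **Merge.** Scan the centers in non-decreasing order of radius. If some center kept earlier is within distance $r(v)$ of $v$, redirect the forecast $v$ to one such center. Otherwise keep $v$. Let $S$ be the set of kept centers. If $p\le d+2$, stop.

3. **Drop rare values.** Let $\rho=\alpha^{1-1/p}$ and $S'=\{u\in S:r(u)\le\rho\}$. Replace each forecast outside $S'$ by an independent draw from the distribution $q(u)\propto r(u)^{-2}$ on $S'$. Skip this step if $S'$ is empty.

### 5.2 Analysis: proof of Theorem 5.1

Put $\gamma=\Lambda/n$. We show that $\mathrm{SMC}_p=O(\alpha)$ whenever
$$
\alpha\le\tfrac18\qquad\text{and}\qquad10\cdot4^d\,\gamma\le\alpha^\kappa.\tag{7}
$$
Since $\kappa\le d+3$, the theorem follows by rescaling $\alpha$. We write $\pi,b$ for the population quantities after step 1, and add one or two primes after steps 2 and 3.

**Claim 5.2.** *With probability at least $1-\delta$, every center $v$, with $r=r(v)$, satisfies*
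$$
\pi(v)\le\frac{7\gamma}{r^2},\qquad\max_g\|b(v,g)\|\le\frac{22\gamma}{r},\qquad\text{and}\qquad\pi(v)\ge\frac{\gamma}{12r^2}\ \text{ if }r\le\tfrac14.
$$

*Proof.* Number the centers in order of appearance, and fix $i\le n+1$. Let $I_t$ indicate that round $t$ forecasts the $i$-th center $v$. The active balls of round $t$ are determined before $x_t$ arrives. Conditioning on the history before $x_t$, we therefore have
$$
\sum_t\mathbb E_tI_t=n\pi(v),\qquad\sum_t\mathbb E_t\big[I_t\,g(x_t)(y_t-v_t)\big]=n\,b(v,g).
$$
Apply (3) to $\xi_t=\pm I_t$ and to $\xi_t=\pm I_t\,g(x_t)(y_t-v_t)_j$, for all $i,g,j$ and all $\lambda\in\{1,\frac12,\dots,2^{-n}\}$. This makes at most $16dKn^2$ applications. With probability at least $1-19dKn^2e^{-\Lambda}\ge1-\delta$, all of them hold and the run is clean.

Taking $\lambda=\frac12$ gives $|n(v)-n\pi(v)|\le\frac12n\pi(v)+2\Lambda$. Together with Lemma 4.5(a), this yields both bounds on $\pi(v)$. Taking $\lambda=r$ and using Lemma 4.5(b) gives
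$$
n\|b(v,g)\|\le14\Lambda/r+r\,n\pi(v)+\Lambda/r\le22\Lambda/r.\qquad∎
$$

Assume from now on that these bounds hold.

**Claim 5.3.** *After step 2, every $u\in S$ with $\pi'(u)>0$ satisfies $\pi(u)\le\pi'(u)\le10\cdot2^d\gamma/r(u)^2$ and $\mathrm{err}'(u)=O(r(u))$. Moreover,*
$$
\sum_{u\in S}\pi'(u)\,r(u)^{d+2}\le\alpha^\kappa.\tag{8}
$$

*Proof.* Consider the centers assigned to $u$, including $u$ itself. All have radius at least $r(u)$. Those of radius $r$ lie in a cube of side $2r$ and are more than $r$ apart, so there are at most $2^d$ of them.

Each contributes at most $7\gamma/r^2$ to the mass. Its forecast moves by at most $r$, so it contributes at most $22\gamma/r+7\gamma/r$ to the norm of the bias. Summing over $r\ge r(u)$ gives the bound on $\pi'(u)$, and also $\|b'(u,g)\|\le58\cdot2^d\gamma/r(u)$. If $r(u)\le\frac14$, divide by $\pi'(u)\ge\gamma/(12r(u)^2)$ to bound $\mathrm{err}'(u)$. Otherwise $\mathrm{err}'(u)\le1\le2r(u)$.

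By the scanning order, distinct $u,v\in S$ satisfy $\|u-v\|>\max(r(u),r(v))$. So the cubes with center $u\in S$ and side $r(u)$ are disjoint subsets of $[-\frac12,\frac32]^d$. Hence $\sum_{u\in S}r(u)^d\le2^d$, and (8) follows from (7). ∎

If $p\le d+2$, then $\kappa=d+2$. Claim 5.3 gives $\mathrm{SMC}_p\le\mathrm{SMC}_{d+2}=O(\alpha)$, as required.

Now let $p>d+2$. Then $\alpha^\kappa=\alpha\rho^{d+2}$ and $\rho\le\alpha^{2/3}\le\frac14$. By (8), the mass $m_0$ of $S\setminus S'$ is at most $\alpha$. On $S'$, the mass $\pi'(u)$ is within constant factors of $\gamma/r(u)^2$. Since $\pi'(S')\ge\frac12$, it follows that $q(u)=O(\pi'(u))$.

Step 3 adds $m_0q(u)$ to the mass of $u\in S'$, and at most that much to the norm of each bias. Therefore
$$
\pi''(u)=O(\pi'(u)),\qquad\mathrm{err}''(u)=O(r(u)+\alpha).
$$
If $p=\infty$, then $r(u)\le\rho=\alpha$ and we are done. For finite $p$, (8) gives
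$$
\sum_{u\in S'}\pi'(u)\,r(u)^p\le\rho^{p-d-2}\alpha^\kappa=\alpha\rho^p=\alpha^p.
$$
Minkowski's inequality now gives $\mathrm{SMC}_p=O(\alpha)$. ∎

## 6. Lower bounds

Our lower bounds use only $\{0,1\}$-valued groups and outcomes in $\{0,\mathbf e_1,\dots,\mathbf e_d\}$. They therefore apply to classification with $d+1$ labels.

**Theorem 6.1.** *Let $p\in[1,\infty]$, let $\alpha$ be small enough in terms of $d$, and let $K\ge\log^5(1/\alpha)$. The sample complexity is $\Omega(\alpha^{-\kappa})$ for $\mathrm{MC}_p$, and $\Omega(\alpha^{-\kappa}\log K)$ for $\mathrm{SMC}_p$.*

**Theorem 6.2.** *Let $p\in[1,\infty]$, let $T$ be large enough in terms of $d$, and let $\log^5T\le K\le2^T$. For every online forecaster, each of the following holds on some instance:*

*(a) $\mathbb E[\mathrm{MC}_p]=\Omega(T^{-1/(d+2)})$;*

*(b) $\mathbb E[\mathrm{SMC}_p]=\Omega\big((\frac{\log K}{T})^{1/(d+2)}\big)$;*

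*(c) $\mathbb E[\mathrm{MC}_p]=\Omega\big((\frac{\log K}{T})^{1/p}\big)$.*

**The construction.** The parameters are $p$, $\alpha$, a mass $\beta$, and an integer $k\ge1$. Put $\eta=10^4d\,\alpha\beta^{-1/p}$, and assume that
$$
512\,d\alpha\le\beta\le\tfrac12,\qquad\eta\le\tfrac1{64d}.\tag{9}
$$
Let $A$ be the set of points of $8\eta\,\mathbb Z^d$ in $[\frac1{4d},\frac1{2d}]^d$. Then $(64d\eta)^{-d}\le|A|\le\eta^{-d}$.

There is one *heavy* context $*$, with probability $1-\beta$ and outcome $0$. The remaining probability is spread evenly over the *rare* contexts $A\times[k]$. An instance is specified by signs $\theta\in\{\pm1\}^{A\times[k]}$. At a rare context $x=(a,s)$, the outcome lies in $\{0,\mathbf e_1,\dots,\mathbf e_d\}$ and has mean
$$
\mu(x)=a+\theta_x\,\eta\,\mathbf e_1.
$$

The groups do not depend on $\theta$. A *scale* is a number $w=2^i\eta\le1$, with $i\ge0$ an integer. Let $L$ be the number of scales, and put $\epsilon=1/(102\,d(L+1))$. We use $dL+1$ partitions of $A$ into *blocks*:

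- the partition into singletons;
- for each coordinate $j$ and scale $w$, the partition by the value of $\lfloor a_j/w\rfloor$.

For each partition, fix $J=\lceil4\epsilon^{-2}\ln(2|A|)\rceil$ maps $\sigma_1,\dots,\sigma_J$ from blocks to $\{\pm1\}$ such that
$$
\Big|\frac1J\sum_{l=1}^J\sigma_l(z)\sigma_l(z')\Big|\le\epsilon\qquad\text{for all blocks }z\ne z'.\tag{10}
$$
Random maps satisfy (10) with positive probability, by Hoeffding's inequality and a union bound.

The collection $G$ consists of $\{*\}$, the set of all rare contexts, and the sets
$$
g^{\pm}_{l,S}=\{(a,s):\ \sigma_l(\text{block of }a)=\pm1,\ s\in S\}
$$
for every partition, every $l\le J$ and every nonempty $S\subseteq[k]$. Since $\eta\ge\alpha$, we have $|G|=O(2^k\log^4(1/\alpha))$.

**Analysis.** For a predictor $f$ on instance $\theta$, define
$$
\mathrm{miss}(f,\theta)=\Pr\big[x\text{ is rare and }\|v-\mu(x)\|\ge\eta\big].
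$$

**Lemma 6.3.** *Assume (9). Let*
$$
n_0=\frac{k|A|}{52\,d\beta\eta^2}=\Omega\big(k\,\alpha^{-(d+2)}\beta^{(d+2)/p-1}\big).
$$

*(i) If $\theta$ is uniformly random and $f$ is computed from at most $n_0$ samples, then $\mathbb E[\mathrm{miss}(f,\theta)]\ge\beta/4$.*

*(ii) Suppose that $f$ has $\mathrm{SMC}_p\le\alpha$ on instance $\theta$, or that $k=1$ and $f$ has $\mathrm{MC}_p\le\alpha$. Then $\mathrm{miss}(f,\theta)\le\beta/16$.*

We first derive the two theorems from this lemma.

*Proof of Theorem 6.1.* Take $k=1$ for $\mathrm{MC}_p$, and $k=\lfloor\frac1{10}\log_2K\rfloor$ for $\mathrm{SMC}_p$. For small $\alpha$ we have $k\ge1$ and $|G|=O(K^{9/10})\le K$.

If $p\le d+2$, take $\beta=\frac12$. Otherwise take $\beta=512\,d\alpha$, in which case $\eta=O(\alpha^{2/3})$. In both cases (9) holds for small $\alpha$, and $n_0=\Omega(k\alpha^{-\kappa})$.

Suppose a learner with at most $n_0$ samples succeeds with probability $9/10$ on every instance. Since $\mathrm{miss}\le\beta$ always, part (ii) gives $\mathbb E[\mathrm{miss}]\le\beta/16+\beta/10<\beta/4$. This contradicts part (i). ∎

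*Proof of Theorem 6.2.* For (a) and (b), it suffices to treat $p=1$. Choose $k$ as above, $\beta=\frac12$, and $\alpha=c(k/T)^{1/(d+2)}$. For a small constant $c$ and large $T$, condition (9) holds, $|G|\le K$, and $T\le n_0$. The adversary plays i.i.d. samples from instance $\theta$.

Suppose the expected error is at most $\alpha/2$ for every $\theta$. Round all forecasts to a grid of mesh $\alpha/2$. By the triangle inequality, this increases either $L_1$ error by at most $\alpha/2$. Define a predictor from the rounded forecasts by
$$
f_\theta(v\mid x)=\frac1T\sum_t\Pr_\theta[v_t=v\mid x_t=x].
$$
Given $x_t$, the outcome $y_t$ is independent of $v_t$. So the population biases of $f_\theta$ are the expectations of the empirical biases. Both $L_1$ errors are convex functions of the biases, and hence $f_\theta$ has error at most $\alpha$.

By part (ii), $\mathrm{miss}(f_\theta,\theta)\le\beta/16$ for every $\theta$. But each $v_t$ is computed from $x_t$ and fewer than $T$ samples. Part (i), applied to each round, shows that $\mathrm{miss}(f_\theta,\theta)$ averages at least $\beta/4$ over $\theta$. This is a contradiction.

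For (c) we use a different instance. Let $k=\lfloor\log_2K\rfloor-1$, and let $G$ consist of all subsets of $\{1,\dots,k,*\}$. Draw independent fair bits $\xi,\xi_1,\dots,\xi_k$. Round $t\le k$ has context $t$ and outcome $\xi_t\mathbf e_1$. All later rounds have context $*$ and outcome $\xi\mathbf e_1$.

Let $g=\{*\}\cup\{t\le k:\xi_t=\xi\}$. Let $U$ be the set of forecasts whose first coordinate differs from $\xi$ by at least $\frac12$. Let $m$ count the rounds with $x_t\in g$ and $v_t\in U$. Each of the first $k$ rounds is counted with probability at least $\frac14$, so $m\ge k/8$ with probability at least $\frac17$. On this event, $\pi(U)\le(m+k)/T\le9m/T$. Hölder's inequality gives
$$
\frac m{2T}\le\sum_{v\in U}\|b(v,g)\|\le\mathrm{MC}_p\cdot(9m/T)^{1-1/p}.
$$
Hence $\mathrm{MC}_p\ge\frac1{18}\big(\frac{k}{8T}\big)^{1/p}$ on this event. ∎

### 6.1 Proof of Lemma 6.3

For part (i), fix a rare context $x$ and all signs other than $\theta_x$. The two outcome distributions at $x$ differ by $2\eta$ on each of the outcomes $\mathbf e_1$ and $0$. These outcomes have probability at least $\frac{15}{64d}$ and $\frac{31}{64}$, respectively. So the $\chi^2$-divergence, and hence the KL-divergence, is at most $26d\eta^2$.

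The KL-divergence between the two laws of the whole sample is then at most
$$
n_0\cdot\frac{\beta}{k|A|}\cdot26d\eta^2=\frac12.
$$
By Pinsker's inequality, their total variation distance is at most $\frac12$. No forecast is at distance less than $\eta$ from both possible means. So the forecast at $x$ misses with probability at least $\frac14$, on average over $\theta_x$. Summing over $x$ proves (i).

We prove part (ii) through three claims. Let $U$ be the set of forecast values whose first coordinate is at least $\frac1{8d}$. Define
$$
M=\sum_{v\in U}\max_g\|b(v,g)\|\quad\text{in the swap case},\qquad M=\max_g\sum_{v\in U}\|b(v,g)\|\quad\text{otherwise}.
$$
The first claim shows that the predictor must mostly keep the rare contexts apart from the heavy one.

**Claim 6.4.** *We have $\Pr[x\text{ is rare},\ v\notin U]\le\beta/32$ and $M\le2\alpha\beta^{1-1/p}$.*

*Proof.* In both cases $\mathrm{MC}_1\le\alpha$. If $x$ is rare and $v\notin U$, the first coordinate of $\mu(x)-v$ is at least $\frac1{16d}$. The group of all rare contexts therefore gives
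$$
\Pr[x\text{ is rare},\ v\notin U]\le16d\alpha\le\beta/32.
$$
Likewise, the group $\{*\}$ gives $\Pr[x=*,\ v\in U]\le8d\alpha$. Thus $\pi(U)\le2\beta$. By Hölder's inequality, $M\le\alpha\,\pi(U)^{1-1/p}\le2\alpha\beta^{1-1/p}$. ∎

For rare $x$, write $\phi_v(x)=\Pr[x,v]\,(\mu(x)-v)$. Let
$$
D=\sum_{v\in U}\ \sum_{x\text{ rare}}\|\phi_v(x)\|,\qquad H=2M+\epsilon D.
$$
The second claim shows that the groups can test a different block for each forecast value.

**Claim 6.5.** *Fix one of the partitions. For each $v$ in a subset of $U$, choose a block $z_v$ and a nonempty set $S_v\subseteq[k]$. Then*
$$
\sum_v\Big\|\sum_{x\in z_v\times S_v}\phi_v(x)\Big\|\le H.
$$

*Proof.* We have
$$
\frac1J\sum_l\sigma_l(z_v)\Big(b(v,g^+_{l,S_v})-b(v,g^-_{l,S_v})\Big)=\sum_{(a,s)\in A\times S_v}c_v(a)\,\phi_v(a,s),
$$
where $c_v(a)=1$ for $a\in z_v$, and $|c_v(a)|\le\epsilon$ otherwise, by (10). Take norms and sum over $v$. The terms with $a\notin z_v$ contribute at most $\epsilon D$.

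The left sides contribute at most $2M$. This is immediate in the swap case. In the other case $k=1$, so the groups involved do not depend on $v$. ∎

For $v\in U$ and $x=(a,s)$, call the pair $(x,v)$ *near* if $\|a-v\|<4\eta$. Otherwise there is a unique scale $w$ with $4w\le\|a-v\|<8w$, and we say that the pair has scale $w$. Split $D=D_0+\sum_wD_w$ into the contributions of near pairs and of each scale.

**Claim 6.6.** *We have $D_0\le8dM$, and $D_w\le204\,dM$ for every scale $w$.*

*Proof.* For each $v$, at most one point $a\in A$ forms near pairs with it. For each coordinate $j$, split $[k]$ into two sets by the sign of $\phi_v(a,s)_j$. Apply Claim 6.5 with the singleton partition, once for each coordinate and sign. This gives $D_0\le2dH$.

Now let $(x,v)$ have scale $w$, where $x=(a,s)$. Choose $j$ with $|a_j-v_j|=\|a-v\|$. Then
$$
|\mu(x)_j-v_j|\ge3w,\qquad\|\mu(x)-v\|\le9w,\tag{11}
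$$
so $\|\phi_v(x)\|\le3|\phi_v(x)_j|$.

Let $z$ be the block of $a$ in the partition for $(j,w)$. Every $x'\in z\times[k]$ satisfies $|\mu(x')_j-a_j|\le2w$, while $|a_j-v_j|\ge4w$. So the numbers $\phi_v(x')_j$ have a common sign, and
$$
\sum_{x'\in z\times[k]}|\phi_v(x')_j|\le\Big\|\sum_{x'\in z\times[k]}\phi_v(x')\Big\|.
$$
For fixed $v,j,w$, at most $17$ blocks arise in this way, because $|a_j-v_j|<8w$. Applying Claim 6.5 at most $17$ times per coordinate gives $D_w\le51\,dH$.

Adding these bounds, $D\le51\,d(L+1)H=H/(2\epsilon)$. Hence $H=2M+\epsilon D\le2M+H/2$, so $H\le4M$. The claim follows. ∎

A near pair that misses has $\|\mu(x)-v\|\ge\eta$. By (11), a pair of scale $w$ has $\|\mu(x)-v\|\ge3w$. Since $\sum_w1/w\le2/\eta$, Claims 6.4 and 6.6 give
$$
\mathrm{miss}(f,\theta)\le\frac\beta{32}+\frac{D_0}\eta+\sum_w\frac{D_w}{3w}\le\frac\beta{32}+\frac{144\,dM}\eta\le\frac\beta{32}+\frac{288\,\beta}{10^4}\le\frac\beta{16}.\qquad∎
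$$

## 7. Applications of concentric zooming

**Calibration without groups.** Let $G$ contain only the constant function $1$. For $p\ge d+2$, Corollary 4.2 gives $L_p$ calibration error $\tilde O(T^{-1/p})$. This is optimal up to logarithmic factors. To see it, let every outcome equal $\xi\mathbf e_1$ for a single fair bit $\xi$. With probability at least $\frac12$, the first forecast value has conditional bias at least $\frac12$. The error is then at least $\frac12T^{-1/p}$.

**Quantiles and other properties.** Let $R_0(v,y)\in[-1,1]$ be an identification function on $V=[0,1]$, such as $\mathbf 1_{\{y\le v\}}-\tau$ for the $\tau$-quantile. Fix $\ell\ge1$. Let $\mathcal F$ contain the distributions for which $v\mapsto\mathbb E_FR_0(v,y)$ is $\ell$-Lipschitz, non-positive at $0$ and non-negative at $1$.

This family is convex. Condition (4) holds with $R=R_0/\ell$, where $\Gamma(F)$ is any zero of that map. So Corollary 4.2 holds with $d=1$ and an extra factor $\ell$. For every finite $p>2$, this improves the exponent that Hu et al. (2025) obtain for such properties.

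**Large collections of groups.** Section 4 accesses $G$ only through the auditors. Theorem 4.1 therefore applies to any collection that admits (2), including infinite ones.

## 8. Conclusions

We have determined the optimal exponent of $L_p$ multicalibration for every $p$ and every fixed outcome dimension, both online and in batch. In both problems the rate changes at $p=d+2$, beyond which rarely issued values dominate the error. An adaptive cover limits the number of such values, and a batch learner can then remove the rarest ones.

Some logarithmic gaps remain. The online upper bound has an extra factor $(\log T)^{1/(d+2)}$ at $p=d+2$. Our upper bounds depend on $\log(KT)$ or $\log(K/\alpha)$, whereas the lower bounds depend on $\log K$. The exact dependence of the non-swap error on $\log K$ is also open. Finally, our batch predictor is randomized, and we do not know whether a deterministic predictor attains the exponent (1) for all $p$.
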